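\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\pg}{\mathfrak{p}} \nc{\ag}{\mathfrak{a}}
\nc{\tg}{\mathfrak{t}} \nc{\hg}{\mathfrak{h}} \nc{\ngo}{\mathfrak{n}} \nc{\slg}{\mathfrak{sl}}
\nc{\sug}{\mathfrak{su}} \nc{\sog}{\mathfrak{so}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}}
\nc{\Sl}{\mathrm{SL}} \nc{\SO}{\mathrm{SO}} \nc{\SU}{\mathrm{SU}} \nc{\Spe}{\mathrm{Sp}} \nc{\Gl}{\mathrm{GL}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\ip}{\langle\cdot,\cdot\rangle}
\nc{\unm}{\tfrac{1}{2}} \nc{\unc}{\tfrac{1}{4}} \nc{\eps}{\varepsilon} \nc{\im}{\mathrm{i}}
\nc{\ad}{\operatorname{ad}} \nc{\tr}{\operatorname{tr}} \nc{\sym}{\operatorname{sym}}
\nc{\End}{\operatorname{End}} \nc{\Ricci}{\operatorname{Ric}} \nc{\ricci}{\operatorname{Rc}}
\nc{\proy}{\operatorname{pr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
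\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On Ricci negative quasi-split Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every quasi-split semisimple Lie group which is not locally isomorphic to $\Sl_2(\RR)$ or $\Sl_2(\CC)$ has a left-invariant metric of negative Ricci curvature. This settles the existence problem for all split semisimple groups and for all complex semisimple groups of rank at least two, including ten of the eleven cases left open by Dotti, Leite and Miatello in 1984. Our metrics make a Cartan decomposition orthogonal, and we show that $\Sl_2(\CC)$ has no Ricci negative metric of this kind; arbitrary metrics on $\Sl_2(\CC)$ remain undecided. The proof studies the moment map along a degeneration to a solvable Lie algebra.
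\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

By a theorem of Lohkamp \cite{Lhk}, every manifold of dimension at least three has a complete metric with $\Ricci<0$. On a Lie group, where all metrics will be understood to be left-invariant, the same condition becomes a system of inequalities in finitely many variables, and whether it can be solved depends on the Lie algebra in a delicate way. We refer to \cite{LrtWll} for a survey.

In 1976, Milnor \cite{Mln} determined the Ricci signatures of the unimodular groups of dimension three; in particular, $\Sl_2(\RR)$ has no $\Ricci<0$ metric. Six years later, Leite-Dotti \cite{LtDtt} found such metrics on $\Sl_n(\RR)$ for all $n\geq 3$. Dotti-Leite-Miatello \cite{DLM} then showed that a unimodular group with $\Ricci<0$ is non-compact and semisimple, and they constructed examples on most complex simple and split simple groups. The ones which escaped their construction (see \cite[(1.1)]{ELW}) are $\Sl_2(\RR)$ and the following eleven:
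\begin{equation}\label{list}
\begin{array}{c}
\Sl_2(\CC), \quad \Sl_3(\CC), \quad \SO(5,\CC), \quad \SO(7,\CC), \quad \Spe(3,\CC), \quad \Spe(4,\CC), \\[3pt]
\Spe(5,\CC), \quad G_2^{\CC}, \quad \Spe(2,\RR), \quad \Spe(3,\RR), \quad G_2 \;\mbox{(split)}.
\end{array}
\end{equation}
As far as we know, none of these cases has been decided since.

Little is known about semisimple groups which are not simple, apart from Riemannian products. Compact factors were ruled out by Jablonski-Petersen \cite{JblPtr}. Very recently, Li \cite{Li} proved that the existence of a $\Ricci<0$ metric survives the addition of copies of $\slg_2(\RR)$ to a nonzero Lie algebra, so $\Sl_2(\RR)\times\Sl_3(\RR)$ is an example. That result needs a Ricci negative summand to start from, and it does not apply to $\Sl_2(\RR)\times\Sl_2(\RR)$.

Split and complex semisimple groups belong to the larger class of \emph{quasi-split} groups, whose other simple members are, locally, $\SU(n,n)$, $\SU(n+1,n)$, $\SO(n+2,n)$ and $E_{6(2)}$. This is the natural setting for the problem:
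\begin{quote}
Which quasi-split semisimple Lie groups have a $\Ricci<0$ metric?
\end{quote}

We call a metric \emph{adapted} if it makes some Cartan decomposition orthogonal. Our main result is the following (see Theorem \ref{main}):
\begin{quote}
\emph{A quasi-split semisimple Lie algebra has an adapted $\Ricci<0$ metric if and only if it is not isomorphic to $\slg_2(\RR)$ or $\slg_2(\CC)$.}
\end{quote}
It has these consequences:
\begin{itemize}
\item A split semisimple Lie group has a $\Ricci<0$ metric if and only if its rank is at least two.
\item Every complex semisimple Lie group of rank at least two has a $\Ricci<0$ metric. Together with the previous item, this covers all the groups in \eqref{list} except $\Sl_2(\CC)$.
\item The group $\SU(2,1)$ has a $\Ricci<0$ metric. We have not found any simple example of real rank one in the literature.
\item The least dimension of a unimodular Lie group with a $\Ricci<0$ metric is six.
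\end{itemize}
We do not know whether $\Sl_2(\CC)$ has a non-adapted $\Ricci<0$ metric. This is the only case of the above question which we leave open.

Our starting point is the work of Der\'e-Lauret \cite{DrLrt} on solvable groups. They consider the extension of a nilpotent Lie algebra by a symmetric derivation $D$ of positive trace, and show that Ricci negativity is governed by the moment map for the centralizer of $D$, which may be evaluated at a degeneration of the bracket (see \cite[Theorem 3.2]{DrLrt}). Degenerations are also the source of the examples in \cite{NklNkn,Wll}. There is an obstacle to using them for a semisimple Lie algebra $\ggo$: all degenerations of $\ggo$ are unimodular, so the non-semisimple ones are never Ricci negative.

In Section \ref{deg}, we nevertheless degenerate $\ggo$ to a solvable Lie algebra, by shrinking part of a Cartan subalgebra $\hg$. The Ricci operator of the limit has rank one, and we compute the next terms of its expansion. The complement $W$ of $\hg$ inherits a bracket, which need not satisfy the Jacobi identity, and $\hg$ acts on it by normal derivations. As in \cite{DrLrt}, the moment map of this bracket controls the part of the Ricci operator which commutes with the derivations. The new feature is that the remaining part on $W$ can be prescribed. We choose it as large as negativity on $W$ allows, and this forces negative curvature on the compact directions of $\hg$. The outcome is an inequality on the root system (see Corollary \ref{crit}), which is verified in Section \ref{qs}.

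Metrics built on a root space decomposition already appear in \cite{LtDtt,DLM}, and the Ricci curvature of adapted metrics was studied by Nikonorov \cite{Nkn}. The idea of adjusting a block of the Ricci operator through the linearization of the moment map was used for nilmanifolds by Arroyo-Lafuente \cite{ArrLfn}.

\section{Preliminaries}\label{preli}

\subsection{Ricci curvature and the moment map}
Let $\mu$ be a skew-symmetric bracket on a Euclidean vector space $V$ with orthonormal basis $\{e_i\}$. We define a symmetric operator $M_\mu$ by
\begin{equation}\label{defM}
\la M_\mu X,Y\ra=-\unm\sum_i\la\mu(X,e_i),\mu(Y,e_i)\ra+\unc\sum_{i,j}\la\mu(e_i,e_j),X\ra\la\mu(e_i,e_j),Y\ra.
\end{equation}
Up to a positive factor, this is the value at $\mu$ of the moment map for the $\Gl(V)$-action on $\Lambda^2V^*\otimes V$. If $\mu$ is a unimodular Lie bracket with Killing form $B$, then the Ricci tensor of the corresponding metric is (see \cite[7.38]{Bss})
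\begin{equation}\label{ric}
\ricci(X,Y)=\la M_\mu X,Y\ra-\unm B(X,Y).
\end{equation}

\subsection{Quasi-split Lie algebras}\label{qs-sec}
We refer to \cite[Chapter VI]{Knp} for the structure theory. Let $\ggo\neq 0$ be a real semisimple Lie algebra with Cartan involution $\theta$ and Cartan decomposition $\ggo=\kg\oplus\pg$. From now on, norms and transposes refer to the inner product
$$
\la X,Y\ra:=-B(X,\theta Y),
$$
and $|E|^2:=\tr E^tE$ for an operator $E$. Since $B$ is invariant, $(\ad X)^t=-\ad\theta X$ and
\begin{equation}\label{ids}
\tr(\ad X)^t\ad Y=\la X,Y\ra, \qquad \la[X,Y],Z\ra=\la[\theta Z,X],\theta Y\ra.
\end{equation}

\begin{definition}
An inner product on $\ggo$ is \emph{adapted} if it is invariant under some Cartan involution.
\end{definition}

Let $\ag$ be a maximal abelian subspace of $\pg$ and let $\tg$ be its centralizer in $\kg$. The algebra $\ggo$ is \emph{split} if $\tg=0$ and \emph{quasi-split} if $\tg$ is abelian. It is quasi-split precisely when all its simple ideals are. The quasi-split simple Lie algebras are the split ones, the complex ones (viewed as real), and
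\begin{equation}\label{qslist}
\sug(n+1,n)\;\;(n\geq 1), \qquad \sug(n,n)\;\;(n\geq 2), \qquad \sog(n+2,n)\;\;(n\geq 3), \qquad \mathfrak{e}_{6(2)}.
\end{equation}

We assume in the rest of the paper that $\ggo$ is quasi-split. Then $\hg:=\ag\oplus\tg$ is a Cartan subalgebra, and it is the centralizer of $\ag$ in $\ggo$. Its orthogonal complement $W$ is invariant under $\theta$ and $\ad\hg$. We set
$$
D_Z:=\ad Z|_W, \qquad Z\in\hg.
$$
These operators commute; they are symmetric for $Z\in\ag$ and skew-symmetric for $Z\in\tg$.

\subsection{Roots}
Let $\Delta$ be the set of roots of $\ggo\otimes\CC$ with respect to $\hg\otimes\CC$. The decomposition $W\otimes\CC=\bigoplus_{\alpha\in\Delta}\ggo_\alpha$ is orthogonal for the Hermitian extension of $\ip$. Each root is determined by a pair $(a_\alpha,t_\alpha)\in\ag\times\tg$ through
$$
\alpha(A+T)=\la a_\alpha,A\ra+\im\la t_\alpha,T\ra, \qquad A\in\ag,\quad T\in\tg,
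$$
and $a_\alpha\ne 0$ because $\hg$ is the centralizer of $\ag$. Complex conjugation and $\theta$ send $\ggo_\alpha$ to the root spaces of the roots $\overline{\alpha}$ and $\theta\alpha$ given by $(a_\alpha,-t_\alpha)$ and $(-a_\alpha,t_\alpha)$, respectively. By \eqref{ids},
\begin{equation}\label{sumt}
\sum_{\alpha\in\Delta}\la t_\alpha,T\ra^2=|T|^2, \qquad\forall T\in\tg.
\end{equation}

The Killing form induces the inner product $(\alpha,\beta)=\la a_\alpha,a_\beta\ra+\la t_\alpha,t_\beta\ra$ on roots. With this normalization, a long root of an irreducible component of $\Delta$ has square length $1/h^\vee$, where $h^\vee$ is the dual Coxeter number (see \cite[Chapter 6]{Kac}). Hence, according to the type of the component containing $\alpha$,
\begin{equation}\label{lengths}
|\alpha|^2=\unm \;\;\mbox{for } A_1, \qquad |\alpha|^2\leq\tfrac13 \;\;\mbox{for } A_2, B_2, \qquad |\alpha|^2\leq\unc \;\;\mbox{otherwise}.
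\end{equation}

\begin{lemma}\label{tbound}
$|t_\alpha|^2\leq\unc$ for every $\alpha\in\Delta$.
\end{lemma}

\begin{proof}
We have $2|t_\alpha|^2=|\alpha|^2-(\alpha,\overline{\alpha})$, so the claim follows from \eqref{lengths} if $(\alpha,\overline{\alpha})\geq 0$. Suppose that $(\alpha,\overline{\alpha})<0$. The two roots have the same length, and they are not opposite since $a_\alpha\neq 0$. Therefore $(\alpha,\overline{\alpha})=-\unm|\alpha|^2$ and their component is not of type $A_1$, which gives $|t_\alpha|^2=\tfrac34|\alpha|^2\leq\unc$.
\end{proof}

We fix unit vectors $X_\alpha\in\ggo_\alpha$ and write $E_{\alpha\beta}$ for the entries of $E\in\End(W)$ in the basis $\{X_\alpha\}$. Thus $|E|^2=\sum|E_{\alpha\beta}|^2$ and
\begin{equation}\label{entries}
[D_Z,E]_{\alpha\beta}=(\alpha-\beta)(Z)\,E_{\alpha\beta}, \qquad Z\in\hg.
\end{equation}
In particular, the centralizer of the operators $D_Z$ consists of the diagonal matrices. For the restriction of $\theta$ to $W$ we have
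\begin{equation}\label{theta}
\theta_{\alpha\beta}=0 \qquad\mbox{if}\quad \alpha=\beta \quad\mbox{or}\quad t_\alpha\ne t_\beta.
\end{equation}
The space of symmetric operators of $W$ which commute with $\theta$ is denoted by $\sym^\theta(W)$.

\section{Ricci negative degenerations}\label{deg}

Consider the bracket $\nu(X,Y):=\proy_W[X,Y]$ on $W$, where $\proy_W$ is the orthogonal projection. Each $D_Z$ is a normal derivation of $\nu$, and $\theta$ is an orthogonal automorphism. The algebra $(W,\nu)$ will take the place of the nilradical in \cite{DrLrt}, so we first compute its moment map.

\begin{lemma}\label{Mnu}
$M_\nu$ is diagonal, with entries $-\unc+\unm|\alpha|^2$.
\end{lemma}

\begin{proof}
Let $\{e_i\}$ and $\{Z_l\}$ be orthonormal bases of $W$ and $\hg$, with each $Z_l$ in $\ag$ or in $\tg$, and let $X\in W$. The second identity in \eqref{ids} gives
\begin{equation}\label{hpart}
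\sum_i\la[X,e_i],Z_l\ra^2=|D_{Z_l}X|^2,
\end{equation}
as well as
$$
\sum_{i,j}\la\nu(e_i,e_j),X\ra^2=\sum_i|\nu(\theta X,e_i)|^2=\sum_i|\nu(X,e_i)|^2.
$$
Hence $\la M_\nu X,X\ra=-\unc\sum_i|\nu(X,e_i)|^2$. On the other hand, by \eqref{ids} and \eqref{hpart},
$$
|X|^2=|\ad X|^2=\sum_i|\nu(X,e_i)|^2+2\sum_l|D_{Z_l}X|^2.
$$
It follows that $M_\nu=-\unc I+\unm\sum_lD_{Z_l}^tD_{Z_l}$, and the last sum acts on $\ggo_\alpha$ by $|\alpha|^2$.
\end{proof}

\subsection{The Ricci curvature along a degeneration}
We fix a unit vector $H\in\ag$, numbers $z,c>0$ and an operator $E\in\sym^\theta(W)$. Let $\ag'$ be the orthogonal complement of $H$ in $\ag$, and let $A'$ denote the $\ag'$-component of $A\in\ag$. For small $\eps>0$, we define an inner product $g_\eps:=\la q\,\cdot,\cdot\ra$ on $\ggo$ by
\begin{equation}\label{defq}
q|_{\RR H}=\eps I, \qquad q|_{\ag'}=zI, \qquad q|_{\tg}=c\eps I, \qquad q|_W=I+\eps E.
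\end{equation}
It is $\theta$-invariant, hence adapted. Its Ricci tensor is denoted by $\ricci_\eps$.

Two operators appear in the expansion of $\ricci_\eps$. If $\{A_l\}$ and $\{T_l\}$ are orthonormal bases of $\ag'$ and $\tg$, they are
$$
N:=-M_\nu+\tfrac{z}{2}\sum_lD_{A_l}^2, \qquad L_c(E):=[D_H,[D_H,E]]+\tfrac1c\sum_l[D_{T_l}^t,[D_{T_l},E]].
$$
Both belong to $\sym^\theta(W)$, since $\theta$ anticommutes with $D_A$ for $A\in\ag$ and commutes with $D_T$ for $T\in\tg$. By Lemma \ref{Mnu}, $N$ is diagonal with entries
\begin{equation}\label{defn}
n_\alpha:=\unc-\unm|\alpha|^2+\tfrac{z}{2}\left(|a_\alpha|^2-\alpha(H)^2\right),
\end{equation}
and by \eqref{entries},
\begin{equation}\label{Lc}
L_c(E)_{\alpha\beta}=\left(\la a_\alpha-a_\beta,H\ra^2+\tfrac1c|t_\alpha-t_\beta|^2\right)E_{\alpha\beta}.
\end{equation}
Note that $n_\alpha=n_{-\alpha}=n_{\overline{\alpha}}=n_{\theta\alpha}$.

\begin{proposition}\label{limit}
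Let $A\in\ag$, $T\in\tg$, $X\in W$ and $Y_\eps:=A+\eps^{-1}T+X$. Then
\begin{align*}
\lim_{\eps\to 0}\ricci_\eps(Y_\eps,Y_\eps)={}&\left(-|A|^2+\tfrac{z^2}{4}|A'|^2\right)+\unc\left(c^2|T|^2-|[D_T,E]|^2\right)\\
&+\left\la\left(-N+\unm\theta+\unm L_c(E)\right)X,X\right\ra.
\end{align*}
\end{proposition}

\begin{proof}
Let $\{e_i\}$ be an orthonormal basis of $W$, let $\{Z_l\}$ be the basis of $\hg$ formed by $H$, the $A_l$ and the $T_l$, and write $qZ_l=s_lZ_l$. We evaluate \eqref{defM} and \eqref{ric} in the $g_\eps$-orthonormal basis consisting of the vectors $s_l^{-1/2}Z_l$ and $f_i:=q^{-1/2}e_i=e_i+O(\eps)$.

We begin with $\ricci_\eps(Z,Y)$ for $Z\in\hg$, $Y\in\ggo$. Set $P_Y:=\proy_W\circ\ad Y|_W$. Since $[\hg,\hg]=0$ and $[\hg,W]\subset W$, only the $f_i$ contribute, and
$$
\ricci_\eps(Z,Y)=-\unm\tr\left(q^{-1}P_Y^tqD_Z\right)+\unc\sum_{i,j}\la[f_i,f_j],qZ\ra\la[f_i,f_j],qY\ra+\unm\la\theta Z,Y\ra,
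$$
where the trace is taken on $W$. As $\ad Z$ vanishes on $\hg$ and preserves $W$, \eqref{ids} implies that, for all such $Z$ and $Y$,
$$
\tr P_Y^tD_Z=\la Z,Y\ra, \qquad \sum_{i,j}\la[e_i,e_j],Z\ra\la[e_i,e_j],Y\ra=\tr P_{\theta Y}^tD_{\theta Z}=\la Z,Y\ra.
$$
Using also $q^{-1}P_Y^tq=P_Y^t+\eps q^{-1}[P_Y^t,E]$, we arrive at
\begin{equation}\label{ZY}
\begin{aligned}
\ricci_\eps(Z,Y)={}&-\unm\la Z-\theta Z,Y\ra-\tfrac{\eps}{2}\tr\left(q^{-1}[P_Y^t,E]D_Z\right)\\
&+\unc\la qZ,qY\ra+O\left(\eps\,|qZ|\,|qY|\right).
\end{aligned}
\end{equation}
For $Z=A$ this gives
$$
\ricci_\eps(A,A)=-|A|^2+\tfrac{z^2}{4}|A'|^2+O(\eps), \qquad \ricci_\eps(A,X)=O(\eps).
$$

Now let $Z=T$. We have $\ricci_\eps(T,\pg)=0$, because $\theta$ is an automorphism which preserves $g_\eps$; in particular $\ricci_\eps(T,A)=0$. If $Y\in\kg$, then $P_Y$ is skew-symmetric and so $[P_Y^t,E]=-[P_Y,E]$ is symmetric. Its product with the skew-symmetric operator $D_T$ is therefore traceless. Since $q^{-1}=I-\eps E+O(\eps^2)$ on $W$, the second term in \eqref{ZY} equals
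$$
-\tfrac{\eps^2}{2}\tr\left([P_Y,E]D_TE\right)+O(\eps^3).
$$
The first term vanishes and $qT=c\eps T$. Taking for $Y$ the $\kg$-component of $X$, we obtain
$$
\ricci_\eps(T,X)=O(\eps^2).
$$
Taking $Y=T$, and noting that the symmetric part of $D_TE$ is $\unm[D_T,E]$, we obtain
$$
\ricci_\eps(T,T)=\tfrac{\eps^2}{4}\left(c^2|T|^2-|[D_T,E]|^2\right)+O(\eps^3).
$$

It remains to compute $\ricci_\eps(X,X)$. Write $D=D_{Z_l}$, which is a normal operator. The terms of \eqref{defM} which involve the basis vector $s_l^{-1/2}Z_l$ add up to
$$
\frac{1}{2s_l}\left\la\left(qDq^{-1}D^tq-D^tqD\right)X,X\right\ra=\frac{\eps}{2s_l}\Big(\la[D^t,[D,E]]X,X\ra+O(\eps)\Big).
$$
Here $\eps/s_l$ equals $1$, $\eps/z$ or $1/c$, according to whether $Z_l$ lies in $\RR H$, $\ag'$ or $\tg$. The sum over $l$ thus converges to $\unm\la L_c(E)X,X\ra$. The terms of \eqref{defM} which involve only the $f_i$ converge to
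$$
\la M_\nu X,X\ra-\tfrac{z}{2}\sum_{i,l}\la[X,e_i],A_l\ra^2,
$$
and this is $-\la NX,X\ra$ by \eqref{hpart}. Finally, $-\unm B(X,X)=\unm\la\theta X,X\ra$. The proposition follows by expanding $\ricci_\eps(Y_\eps,Y_\eps)$.
\end{proof}

\begin{remark}
The metric Lie algebras $(\ggo,\eps^{-1}g_\eps)$ converge to the unimodular solvable algebra $(\RR H\oplus\tg)\ltimes(\ag'\oplus W)$, in which $\ag'\oplus W$ is abelian. The Ricci tensor of this limit vanishes on the orthogonal complement of $H$. Proposition \ref{limit} describes the way in which these zero eigenvalues are approached.
\end{remark}

\subsection{A criterion in terms of the moment map}
We say that $H\in\ag$ is \emph{generic} if $\la a_\alpha-a_\beta,H\ra\ne 0$ whenever $a_\alpha\ne a_\beta$. Generic vectors are dense in the unit sphere of $\ag$. For such an $H$, the moment map fixes the diagonal of the $W$-block in Proposition \ref{limit}, while the other entries are at our disposal.

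\begin{theorem}\label{critR}
Let $H\in\ag$ be a generic unit vector and let $0<z<2$. Suppose that a positive definite operator $R\in\sym^\theta(W)$ satisfies the following conditions:
\begin{itemize}
\item[(i)] $R_{\alpha\alpha}=n_\alpha$ for all $\alpha\in\Delta$.
\item[(ii)] $\displaystyle 4\sum_{t_\alpha\ne t_\beta}|R_{\alpha\beta}|^2\,\frac{\la t_\alpha-t_\beta,T\ra^2}{|t_\alpha-t_\beta|^4}>|T|^2$ for all nonzero $T\in\tg$, the sum being over ordered pairs of roots.
\end{itemize}
Then $\ggo$ has an adapted inner product with $\Ricci<0$.
\end{theorem}

\begin{proof}
Let $U\subset\sym^\theta(W)$ be the subspace of operators with zero diagonal. Since $H$ is generic, the factor in \eqref{Lc} is positive for all $\alpha\neq\beta$, so $L_c:U\to U$ is an isomorphism for each $c>0$. By (i) and \eqref{theta}, $2N-\theta-2R\in U$. Hence there is $E_c\in U$ such that
$$
-N+\unm\theta+\unm L_c(E_c)=-R.
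$$
If $t_\alpha\ne t_\beta$, then $N_{\alpha\beta}=\theta_{\alpha\beta}=0$ and so $L_c(E_c)_{\alpha\beta}=-2R_{\alpha\beta}$. It follows from \eqref{entries} and \eqref{Lc} that
$$
\frac{1}{c^2}\,|[D_T,E_c]|^2=4\sum_{t_\alpha\ne t_\beta}\frac{|R_{\alpha\beta}|^2\,\la t_\alpha-t_\beta,T\ra^2}{\left(c\,\la a_\alpha-a_\beta,H\ra^2+|t_\alpha-t_\beta|^2\right)^2}.
$$
As $c\to 0$, this quadratic form on $\tg$ converges to the left-hand side of (ii). We can therefore fix $c>0$ such that $|[D_T,E_c]|^2>c^2|T|^2$ for all nonzero $T\in\tg$.

For this $c$ and $E=E_c$, the three summands in Proposition \ref{limit} are negative definite on $\ag$, $\tg$ and $W$, respectively; for the first one we use that $z<2$. Negative definiteness is an open condition, and $A+T+X\mapsto Y_\eps$ is a linear isomorphism of $\ggo$. Thus $\ricci_\eps<0$ for all sufficiently small $\eps$.
\end{proof}

\subsection{Using operators of rank one}
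Condition (ii) asks for large off-diagonal entries, whereas the positivity of $R$ imposes $|R_{\alpha\beta}|^2\leq n_\alpha n_\beta$. All these bounds are attained simultaneously by an operator of rank one, which leads to a criterion involving only the roots.

\begin{corollary}\label{crit}
Suppose that for some unit vector $H\in\ag$ and some $0\leq z\leq 2$, the numbers $n_\alpha$ in \eqref{defn} are all positive and
\begin{equation}\label{Phi}
\Phi(T):=4\sum_{t_\alpha\ne t_\beta}n_\alpha n_\beta\,\frac{\la t_\alpha-t_\beta,T\ra^2}{|t_\alpha-t_\beta|^4}>|T|^2, \qquad\forall T\in\tg,\quad T\ne 0.
\end{equation}
Then $\ggo$ has an adapted inner product with $\Ricci<0$.
\end{corollary}

\begin{proof}
The hypotheses are open in $(H,z)$, so we may assume that $H$ is generic and $0<z<2$. No root vanishes at $H$, since $a_\alpha\neq a_{-\alpha}$. The set $\Delta^+:=\{\alpha:\alpha(H)>0\}$ is invariant under conjugation, and $\theta$ maps it onto its complement. For $\alpha\in\Delta^+$, we choose $v_\alpha\in\ggo_\alpha$ in such a way that $|v_\alpha|^2=n_\alpha$ and $v_{\overline{\alpha}}=\overline{v_\alpha}$, and we define
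$$
\xi:=\sum_{\alpha\in\Delta^+}(v_\alpha-\theta v_\alpha)\in W\cap\pg.
$$
The $\ggo_\alpha$-component of $\xi$ has square norm $n_\alpha$ for every $\alpha\in\Delta$. Therefore the positive semidefinite operator $R^0:=\la\cdot,\xi\ra\xi$ belongs to $\sym^\theta(W)$ and satisfies
$$
R^0_{\alpha\alpha}=n_\alpha, \qquad |R^0_{\alpha\beta}|^2=n_\alpha n_\beta.
$$
For $0<s<1$, the operator $R:=(1-s)R^0+sN$ is positive definite and satisfies condition (i) of Theorem \ref{critR}. The left-hand side of (ii) equals $(1-s)^2\Phi(T)$, so (ii) holds when $s$ is small.
\end{proof}

\begin{example}\label{su21}
Let $\ggo=\sug(2,1)$. The roots are $\pm\alpha_1$, $\pm\alpha_2$, $\pm(\alpha_1+\alpha_2)$, all of square length $\tfrac13$, and $\overline{\alpha}_1=\alpha_2$. The space $\tg$ is spanned by $t:=t_{\alpha_1}$, where $|t|^2=\unc|\alpha_1-\alpha_2|^2=\unc$, and $t_\alpha$ takes each of the values $t,0,-t$ twice. Thus $t_\alpha-t_\beta=\pm t$ for $16$ ordered pairs of roots, and $t_\alpha-t_\beta=\pm 2t$ for $8$ of them. For $z=0$ we have $n_\alpha=\tfrac1{12}$, and
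$$
\Phi(T)=\tfrac{4}{144}\,(16\cdot 4+8\cdot 1)\,|T|^2=2|T|^2.
$$
By Corollary \ref{crit}, $\sug(2,1)$ has an adapted inner product with $\Ricci<0$.
\end{example}

\section{Ricci negative quasi-split Lie algebras}\label{qs}

We now answer the question in the introduction for adapted metrics. For $\slg_2(\RR)$ and $\slg_2(\CC)$, all the numbers $n_\alpha$ vanish. We first show that these are the only algebras to which Corollary \ref{crit} does not apply.

\subsection{Existence}

\begin{proposition}\label{simple}
If $\ggo$ is quasi-split, simple and not isomorphic to $\slg_2(\RR)$ or $\slg_2(\CC)$, then it has an adapted inner product with $\Ricci<0$.
\end{proposition}

\begin{proof}
We apply Corollary \ref{crit} with $z=0$ and any $H$. There is no component of type $A_1$ in $\Delta$, so $n_\alpha\geq\tfrac1{12}$ by \eqref{lengths}. If $\ggo$ is split, then $\tg=0$ and we are done.

In the other cases, suppose that $n_\alpha\geq n>0$ and $|t_\alpha|^2\leq\tau$ for all $\alpha$. Then $|t_\alpha-t_\beta|^4\leq 16\tau^2$. Using $\sum_\alpha t_\alpha=0$ and \eqref{sumt}, we get
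\begin{equation}\label{crude}
\Phi(T)\geq\frac{n^2}{4\tau^2}\sum_{\alpha,\beta\in\Delta}\la t_\alpha-t_\beta,T\ra^2=\frac{n^2\,|\Delta|}{2\tau^2}\,|T|^2.
\end{equation}

If $\ggo$ is complex, then $\Delta$ has two components of rank at least two, which are interchanged by conjugation. Hence $|\Delta|\geq 12$ and $(\alpha,\overline{\alpha})=0$, so $|t_\alpha|^2=\unm|\alpha|^2\leq\tfrac16$. With $n=\tfrac1{12}$ and $\tau=\tfrac16$, inequality \eqref{crude} gives $\Phi(T)\geq\tfrac32|T|^2$.

If $\ggo$ appears in \eqref{qslist} and is not $\sug(2,1)$, then $\Delta$ is of type $A_r$ ($r\geq 3$), $D_r$ ($r\geq 4$) or $E_6$. Again $|\Delta|\geq 12$, and we can take $n=\tfrac18$ and $\tau=\unc$ by \eqref{lengths} and Lemma \ref{tbound}. This also gives $\Phi(T)\geq\tfrac32|T|^2$. The algebra $\sug(2,1)$ was treated in Example \ref{su21}.
\end{proof}

On an ideal isomorphic to $\slg_2(\RR)$ or $\slg_2(\CC)$ the bracket $\nu$ vanishes. The positivity of $n_\alpha$ must then come from the parameter $z$, which is effective as soon as $H$ does not lie in that ideal.

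\begin{proposition}\label{nonsimple}
If $\ggo$ is quasi-split and not simple, then it has an adapted inner product with $\Ricci<0$.
\end{proposition}

\begin{proof}
Let $\ggo=\ggo^1\oplus\dots\oplus\ggo^r$, $r\geq 2$, be the decomposition into simple ideals. The spaces $\ag$ and $\tg$ split orthogonally along these ideals, and $\Delta=\Delta_1\cup\dots\cup\Delta_r$ accordingly. We choose unit vectors $H_j\in\ag\cap\ggo^j$ and take
$$
H:=\tfrac{1}{\sqrt{r}}(H_1+\dots+H_r), \qquad z:=2.
$$
Then $\alpha(H)^2\leq\unm|a_\alpha|^2$ for every root, so by \eqref{defn} and Lemma \ref{tbound},
$$
n_\alpha\geq\unc-\unm|\alpha|^2+\unm|a_\alpha|^2=\unc-\unm|t_\alpha|^2\geq\tfrac18.
$$
Moreover, $\sum_{\beta\in\Delta_k}n_\beta\geq\unm$ for each $k$. Indeed, either $|\Delta_k|\geq 4$, or $\ggo^k\simeq\slg_2(\RR)$ and its two roots have $t_\beta=0$ and $n_\beta\geq\unc$.

In \eqref{Phi} we keep only the pairs of roots which belong to different ideals. For these, $t_\alpha\perp t_\beta$ and so $|t_\alpha-t_\beta|^2\leq\unm$. Since $\sum_{\beta\in\Delta_k}n_\beta t_\beta=0$, we obtain
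\begin{align*}
\Phi(T)&\geq 16\sum_{j\ne k}\;\sum_{\alpha\in\Delta_j,\,\beta\in\Delta_k}n_\alpha n_\beta\la t_\alpha-t_\beta,T\ra^2
=32\sum_{j\ne k}\;\sum_{\alpha\in\Delta_j,\,\beta\in\Delta_k}n_\alpha n_\beta\la t_\alpha,T\ra^2\\
&\geq 32\cdot\tfrac18\cdot\unm\sum_{\alpha\in\Delta}\la t_\alpha,T\ra^2=2|T|^2.
\end{align*}
Corollary \ref{crit} concludes the proof.
\end{proof}

\subsection{An obstruction for $\slg_2(\CC)$}

\begin{proposition}\label{sl2C}
No adapted inner product on $\slg_2(\CC)$ has $\Ricci<0$.
\end{proposition}

\begin{proof}
Suppose that $g$ is such an inner product. Cartan involutions are conjugate, so we may assume that $\kg=\sug(2)$ and $\pg=\im\kg$ are $g$-orthogonal. Let $K_1,K_2,K_3$ be a basis of $\kg$ with $[K_i,K_j]=K_l$, where $(i,j,l)$ always denotes a cyclic permutation of $(1,2,3)$, and set $P_i:=\im K_i$. Then
$$
[K_i,P_j]=[P_i,K_j]=P_l, \qquad [P_i,P_j]=-K_l, \qquad B(P_i,P_i)=-B(K_i,K_i)=4.
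$$
The group $\SO(3)$ acts by automorphisms, rotating both bases simultaneously. After a rotation and a scaling, the matrix of $g|_{\pg}$ is therefore diagonal with entries $1=x_1\geq x_2\geq x_3>0$. Let $Y=(y_{ij})$ be the matrix of $g|_\kg$, let $a\geq b\geq c>0$ be its eigenvalues, and write $Y^{-1}=(y^{ij})$.

Formula \eqref{ric} gives
$$
2\ricci(P_1,P_1)=\frac{(1-x_2^2)\,y^{33}-y_{33}}{x_2}+\frac{(1-x_3^2)\,y^{22}-y_{22}}{x_3}-4.
$$
This number is negative and $y^{ll}\geq 1/y_{ll}$, so
\begin{equation}\label{P1}
f(x_2,y_{33})+f(x_3,y_{22})<4, \qquad\mbox{where}\quad f(x,y):=\frac{1-x^2-y^2}{xy}.
\end{equation}
The function $f$ is decreasing in each variable on $(0,1]^2$, and $f(x,y)>2$ if $x+y<1$. For a nonzero $U=\sum u_lK_l$, formula \eqref{ric} gives
\begin{equation}\label{U}
0>2\ricci(U,U)=2\ricci_\kg(U,U)+\sum_{l}\frac{(Yu)_l^2-(x_i-x_j)^2u_l^2}{x_ix_j},
\end{equation}
where $\ricci_\kg$ is the Ricci tensor of $(\kg,g|_\kg)$. In a rotated basis which diagonalizes $Y$, the form $2\ricci_\kg$ is diagonal with entries (see \cite[Section 4]{Mln})
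$$
\frac{a^2-(b-c)^2}{bc}, \qquad \frac{b^2-(a-c)^2}{ac}, \qquad \frac{c^2-(a-b)^2}{ab}.
$$

Assume first that $a\leq b+c$. Then $\ricci_\kg\geq 0$, and \eqref{U} applied to $K_3$ and $K_2$ yields $y_{33}<1-x_2$ and $y_{22}<1-x_3$. Both summands in \eqref{P1} are thus greater than $2$, a contradiction.

Assume now that $a>b+c$, and choose $u$ with $Yu=au$ and $\sum u_l^2=1$. Then
$$
2\ricci_\kg(U,U)=\frac{a^2-(b-c)^2}{bc}>4.
$$
By \eqref{U}, two of the numbers $x_1,x_2,x_3$, say $s\geq t$, satisfy
$$
\varphi(s,t):=\frac{(s-t)^2-a^2}{st}>4.
$$
In particular $s-t>a$. On the region $t>0$, $s-t>a$ we have
$$
\frac{\partial\varphi}{\partial s}=\frac{s^2-t^2+a^2}{s^2t}>0, \qquad \frac{\partial\varphi}{\partial t}=-\frac{s^2-t^2-a^2}{st^2}<0.
$$
Hence $1-x_3>a$ and $\varphi(1,x_3)>4$. Since $y_{22},y_{33}\leq a<1$, it follows that
$$
f(x_3,y_{22})\geq f(x_3,a)=\frac{\varphi(1,x_3)+2(1-x_3)}{a}>6,
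$$
while $f(x_2,y_{33})\geq f(1,y_{33})=-y_{33}>-1$. This again contradicts \eqref{P1}.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
For a quasi-split semisimple Lie algebra $\ggo$, the following are equivalent:
\begin{itemize}
\item[(i)] $\ggo$ has an adapted inner product with $\Ricci<0$.
\item[(ii)] $\ggo$ is not isomorphic to $\slg_2(\RR)$ or $\slg_2(\CC)$.
\end{itemize}
In particular, every complex semisimple Lie group of rank at least two has a $\Ricci<0$ metric, and a split semisimple Lie group has a $\Ricci<0$ metric, adapted or not, if and only if its rank is at least two.
\end{theorem}

\begin{proof}
Propositions \ref{simple} and \ref{nonsimple} show that (ii) implies (i). By \cite[Corollary 4.7]{Mln}, the Ricci signature of any metric on $\slg_2(\RR)$ is $(+,-,-)$ or $(0,0,-)$. Together with Proposition \ref{sl2C}, this gives the converse and the last assertion.
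\end{proof}

\subsection{The lowest dimension}

\begin{corollary}
The least dimension of a non-trivial connected unimodular Lie group with a $\Ricci<0$ metric is six.
\end{corollary}

\begin{proof}
The Lie algebra of such a group is non-compact and semisimple by \cite{DLM}. In dimension at most five this leaves only $\slg_2(\RR)$, which is excluded by \cite{Mln}. On the other hand, Theorem \ref{main} applies to $\slg_2(\RR)\oplus\slg_2(\RR)$.
\end{proof}

In this last case there is an explicit metric, of the same shape as \eqref{defq}.

\begin{example}
For $j=1,2$, let $H_j,P_j,K_j$ be a basis of the $j$-th summand of $\slg_2(\RR)\oplus\slg_2(\RR)$ such that
$$
[H_j,P_j]=K_j, \qquad [H_j,K_j]=P_j, \qquad [K_j,P_j]=H_j,
$$
and set $H_\pm:=\tfrac{1}{\sqrt2}(H_1\pm H_2)$. We declare the basis $\{H_+,H_-,P_1,P_2,K_1,K_2\}$ to be orthogonal, with square norms $1,7,5,5,3,3$. The Cartan involution, the interchange of the two summands and the sign changes $(P_j,K_j)\mapsto(-P_j,-K_j)$ are orthogonal automorphisms, so the Ricci operator is diagonal in this basis. By \eqref{ric}, its entries are
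$$
-\tfrac{21}{10}, \quad -\tfrac{1}{14}, \quad -\tfrac{1}{35}, \quad -\tfrac{1}{35}, \quad -\tfrac{11}{105}, \quad -\tfrac{11}{105}.
$$
Thus a semisimple Lie group can be Ricci negative although none of its simple factors is.
\end{example}

\end{document}
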